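\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\isdef}{\triangleq}
\newcommand{\remarkqed}{\hfill$\Diamond$}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Kozlov's theorem and shift-invariance:\\ an explicit counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

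\begin{document}
\maketitle

\begin{abstract}
Kozlov's theorem provides a norm-summable interaction for every positive
continuous specification. Barbieri, G\'omez, Marcus, Meyerovitch and Taati
proved that a shift-invariant specification need not have a shift-invariant
such interaction. Their proof combines random words with the open mapping
theorem and does not exhibit the specification. We give a short proof by
means of an explicit example: every interval of $n$ spins is assigned the
energy $n^{-5/2}\abs{S}$, where $S$ is the sum of those spins. The
verification consists of estimating one expectation in two ways. It also
rules out interactions that are not shift-invariant but whose norm per site
is bounded.

{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{specification} on $\Sigma^{\ZZ^d}$, with $\Sigma$ a finite alphabet,
prescribes the law of the symbols in each finite set of sites given the
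symbols everywhere else. It is \emph{almost-Markovian}, or
\emph{continuous}, when these laws vary continuously with the condition. A
\emph{Gibbsian representation} expresses the laws as Boltzmann distributions
for a sum of local energies $\Phi_C$, one for each finite set of sites $C$.
The family $\Phi$ is called an \emph{interaction}, and it is
\emph{norm-summable} if $\sum_{C\ni i}\sup\abs{\Phi_C}<\infty$ at every
site~$i$.

Two representation theorems date from the 1970s. Kozlov~\cite{Koz74} found a
norm-summable interaction for each positive continuous specification, by a
construction that does not respect shift-invariance. Sullivan~\cite{Sul73}
preserved shift-invariance at the price of a weaker kind of summability.
Whether one can have both was a long-standing question, recorded for example
by van Enter, Fern\'andez and Sokal~\cite[Section~2.4.9]{EntFerSok93}. It was
settled by Barbieri, G\'omez, Marcus, Meyerovitch and Taati, whose main
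result is the following.

\begin{theorem}[{\cite[Theorem~1.1]{BGMMT}}]
\label{thm:intro}
Some shift-invariant, positive, almost-Markovian specification on
$\{\mathtt{0},\mathtt{1}\}^\ZZ$ is generated by no shift-invariant
norm-summable interaction.
\end{theorem}

The proof in~\cite{BGMMT}, which is the only earlier one known to us,
introduces Banach spaces of interactions and of cocycles and shows that the
natural map between them is not open. This requires a formula for a dual
norm, pairs of marker words obtained from concentration inequalities, and an
estimate on pattern counts that is uniform over all shapes.

We prove Theorem~\ref{thm:intro} without any of these. With the two symbols
renamed $-1$ and $+1$, the specification is the one with formal Hamiltonian
\begin{equation}
\label{eq:formal}
  \sum_{I\text{ interval}} \abs{I}^{-5/2}\,\abs[\Big]{\sum_{i\in I}x_i}\;.
\end{equation}
To see that it works, we correlate the energy in a finite set $A$ with the
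sum of the products $x_ix_j$ over distinct $i,j\in A$, the spins being
independent fair signs. A shift-invariant norm-summable interaction gives
$O(\abs{A})$, whereas on long intervals \eqref{eq:formal} gives at least a
constant times $\abs{A}\log\abs{A}$.

Two ideas are taken from~\cite{BGMMT}. The first is that norm-summability
forces linear growth in $\abs{A}$. There, this is applied to energy
differences in examples with hard constraints due to Chandgotia and
Meyerovitch~\cite{ChaMey16}, and it is shown that the growth of energy
differences gives no obstruction on a full shift. We apply it to a different
quantity. The second is to use block energies that are Lipschitz for the
Hamming distance. In~\cite{BGMMT} they are functions of the distances to two
random words, and in~\eqref{eq:formal} the two words are the constant ones.
Our tools are classical. Correlations with $x_ix_j$ are Fourier--Walsh
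coefficients of degree two, and Lemma~\ref{lem:block} is essentially the
computation of the influence of one voter under majority rule
(see~\cite[Chapters~1 and~2]{ODo14}). Norms based on expansions in spin
products were contrasted with the supremum norm by van Enter and
Fern\'andez~\cite{EntFer89}, in connection with analyticity.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main}
contains the whole proof, which invokes no result from the works above.
Theorem~\ref{thm:intro} appears there in a stronger form as
Theorem~\ref{thm:main}. The routine translation from specifications to
measures is carried out in Appendix~\ref{apx:measures}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Configurations and specifications}

Let $\Omega\isdef\{-1,+1\}^\ZZ$, with the product topology and the shift
$(\sigma x)_i\isdef x_{i+1}$. The supremum norm is denoted by
$\norm{\cdot}$. The notation $A\Subset\ZZ$ means that $A$ is finite, and
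$y\sim_A x$ means that $y$ and $x$ agree outside $A$. An \emph{interval} is
a non-empty finite set of consecutive integers. The \emph{magnetization} of
$A\Subset\ZZ$ is $S_A(x)\isdef\sum_{i\in A}x_i$.

\begin{definition}[Specification]
A \emph{specification} is a family $K$ of Borel functions
$K_A\colon\Omega\to[0,1]$, indexed by $A\Subset\ZZ$, such that for all
$x\in\Omega$ and $A\subseteq B\Subset\ZZ$,
\begin{equation}
\label{eq:spec}
  \sum_{y\sim_A x}K_A(y)=1
  \qquad\text{and}\qquad
  K_B(x)=K_A(x)\sum_{y\sim_A x}K_B(y)\;.
\end{equation}
It is \emph{positive} (respectively, \emph{continuous}) if each $K_A$ is
strictly positive (respectively, continuous), and \emph{shift-invariant} if
$K_{A+1}=K_A\circ\sigma$ for all $A$.
\end{definition}

Thus $K_A(x)$ is the probability of seeing $x$ on $A$ given $x$ outside $A$.
In the kernel notation of~\cite{BGMMT} it is written $K_A(x,[x_A])$.

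\subsection{Interactions}

An \emph{interaction} is a family $\Phi=(\Phi_C)_{C\Subset\ZZ}$ in which
$\Phi_C\colon\Omega\to\RR$ depends only on the spins in $C$. It is
\emph{shift-invariant} if $\Phi_{C+1}=\Phi_C\circ\sigma$ for all $C$, and
\emph{norm-summable} if
\[
  \norm{\Phi}_i\isdef\sum_{C\ni i}\norm{\Phi_C}<\infty
  \qquad\text{for every $i\in\ZZ$.}
\]
A norm-summable interaction \emph{generates} $K$ (or is a \emph{Gibbsian
representation} of $K$) if for all $A\Subset\ZZ$,
\begin{equation}
\label{eq:gibbs}
  K_A=\frac{\ee^{-H^\Phi_A}}{Z^\Phi_A}\;,
  \qquad\text{where}\quad
  H^\Phi_A\isdef\sum_{C\cap A\neq\varnothing}\Phi_C
  \quad\text{and}\quad
  Z^\Phi_A(x)\isdef\sum_{y\sim_A x}\ee^{-H^\Phi_A(y)}\;.
\end{equation}

\section{A specification with no shift-invariant norm-summable representation}
\label{sec:main}

To give~\eqref{eq:formal} a meaning inside $A\Subset\ZZ$, we subtract from
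each term a function of the spins outside $A$. With $I$ running over all
intervals, put
\begin{equation}
\label{eq:example}
  H_A\isdef\sum_{I}\frac{\abs{S_I}-\abs{S_{I\setminus A}}}{\abs{I}^{5/2}}\;,
  \qquad
  Z_A(x)\isdef\sum_{y\sim_A x}\ee^{-H_A(y)}\;,
  \qquad
  K^*_A\isdef\frac{\ee^{-H_A}}{Z_A}\;.
\end{equation}

\begin{theorem}[Explicit counterexample]
\label{thm:main}
The family $K^*$ is a shift-invariant, positive, continuous specification.
If a norm-summable interaction $\Phi$ generates $K^*$, then for every
$N\geq2$,
\begin{equation}
\label{eq:main}
  \frac{1}{2N}\sum_{i=1}^{2N}\norm{\Phi}_i\;\geq\;
  \frac{1}{32}\sum_{n=2}^{N}\frac1n\;.
\end{equation}
In particular, $\sup_i\norm{\Phi}_i=\infty$.
\end{theorem}

This implies Theorem~\ref{thm:intro}, because $\norm{\Phi}_i$ does not
depend on $i$ when $\Phi$ is shift-invariant.

\subsection{A linear growth condition}

Let $\PP$ and $\EE$ refer to independent spins, each uniform on $\{-1,+1\}$.
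For $A\Subset\ZZ$ and a positive continuous specification $K$, define
\[
  Q_A(x)\isdef\sum_{\substack{i,j\in A\\ i\neq j}}x_ix_j=S_A(x)^2-\abs{A}
  \qquad\text{and}\qquad
  \tau_A(K)\isdef-\EE[Q_A\log K_A]\;,
\]
where the sum is over ordered pairs. If a continuous function $f$ depends
only on the spins in a set $C\subseteq\ZZ$, finite or not, then
\begin{equation}
\label{eq:restrict}
  \EE[fQ_A]=\EE[fQ_{A\cap C}]\;.
\end{equation}
Indeed, if $i\notin C$ and $j\neq i$, then $x_i$ has mean zero and is
independent of $fx_j$, so $\EE[fx_ix_j]=0$. In particular,
\begin{equation}
\label{eq:kill}
  \EE[fQ_A]=0\qquad\text{if $f$ depends only on the spins outside $A$.}
\end{equation}

\begin{proposition}[Linear growth of $\tau_A$]
\label{prop:upper}
If a norm-summable interaction $\Phi$ generates $K$, then
$\tau_A(K)\leq2\sum_{i\in A}\norm{\Phi}_i$ for every $A\Subset\ZZ$.
\end{proposition}

\begin{proof}
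We have $-\log K_A=H^\Phi_A+\log Z^\Phi_A$, and by~\eqref{eq:kill} the last
term does not contribute to $\tau_A(K)$. The series for $H_A^\Phi$ converges
uniformly, so we may integrate it term by term. Since
$\EE\abs{Q_B}\leq\EE[S_B^2]+\abs{B}=2\abs{B}$ for every $B\Subset\ZZ$,
identity~\eqref{eq:restrict} gives
\[
  \tau_A(K)=\sum_{C\cap A\neq\varnothing}\EE[\Phi_C\,Q_{A\cap C}]
  \leq2\sum_{C}\abs{A\cap C}\,\norm{\Phi_C}
  =2\sum_{i\in A}\norm{\Phi}_i\;. \qedhere
\]
\end{proof}

\subsection{The estimate for a single block}

\begin{lemma}[Pair coefficients of $\abs{S_I}$]
\label{lem:block}
If $i$ and $j$ are distinct sites of an interval $I$ with $\abs{I}=n$, then
\[
  \EE\big[\abs{S_I}\,x_ix_j\big]\geq\frac{1}{4\sqrt n}\;.
\]
\end{lemma}

\begin{proof}
Let $T\isdef S_{I\setminus\{i,j\}}$. Averaging first over $x_i$ and $x_j$,
we find
\[
  \EE\big[\abs{S_I}\,x_ix_j\big]
  =\tfrac14\,\EE\big[\abs{T+2}+\abs{T-2}-2\abs{T}\big]
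  =\PP(T=0)+\tfrac12\,\PP(\abs{T}=1)\;.
\]
For either parity of $n$, the right-hand side is the central binomial
probability $p\isdef\max_t\PP(T=t)$. Now $\EE[T^2]\leq n$, and $T$ takes at
most $2\sqrt n+1\leq3\sqrt n$ values in $(-2\sqrt n,2\sqrt n)$ because its
values are spaced by~$2$. Chebyshev's inequality therefore yields
$\frac34\leq\PP(\abs{T}<2\sqrt n)\leq3\sqrt n\,p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{claim}[Regularity]
\label{claim:spec}
$K^*$ is a shift-invariant, positive, continuous specification.
\end{claim}

\begin{proof}
The numerator $\abs{S_I}-\abs{S_{I\setminus A}}$ in~\eqref{eq:example} has
absolute value at most $\abs{I\cap A}$. Each site lies in exactly $n$
intervals of size $n$, so
\[
  \sum_I\frac{\abs{I\cap A}}{\abs{I}^{5/2}}
  =\abs{A}\sum_{n\geq1}n^{-3/2}<\infty\;.
\]
Hence the series for $H_A$ converges absolutely and uniformly, and $K^*_A$
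is continuous and positive. Shift-invariance and the first identity
in~\eqref{eq:spec} hold by construction. For $A\subseteq B$, the functions
$Z_A$, $Z_B$ and
\[
  H_B-H_A=\sum_I
  \frac{\abs{S_{I\setminus A}}-\abs{S_{I\setminus B}}}{\abs{I}^{5/2}}
\]
depend only on the spins outside $A$. The same is then true of
$g\isdef K^*_B/K^*_A$. Summing $K^*_B(y)=g(x)K^*_A(y)$ over $y\sim_A x$
gives $g(x)=\sum_{y\sim_A x}K^*_B(y)$, which is the second identity
in~\eqref{eq:spec}.
\end{proof}

\begin{claim}[Superlinear growth]
\label{claim:lower}
For $A=\{1,\dots,2N\}$ we have
$\tau_A(K^*)\geq\frac{N}{8}\sum_{n=2}^N\frac1n$.
\end{claim}

\begin{proof}
By~\eqref{eq:kill}, neither $\log Z_A$ nor the functions
$\abs{S_{I\setminus A}}$ contribute to $\tau_A(K^*)$. Integrating term by
term and using~\eqref{eq:restrict}, we obtain
\[
  \tau_A(K^*)=\sum_I\abs{I}^{-5/2}\,\EE\big[\abs{S_I}\,Q_{A\cap I}\big]\;.
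\]
All terms are non-negative by Lemma~\ref{lem:block}. For $2\leq n\leq N$,
at least $N$ intervals of size $n$ are contained in $A$. By the same lemma,
each of them contributes at least
\[
  n^{-5/2}\cdot\frac{n(n-1)}{4\sqrt n}=\frac{n-1}{4n^2}\geq\frac{1}{8n}\;.
  \qedhere
\]
\end{proof}

If a norm-summable interaction $\Phi$ generates $K^*$, then
Claim~\ref{claim:lower} and Proposition~\ref{prop:upper} give
\[
  \frac{N}{8}\sum_{n=2}^N\frac1n\;\leq\;\tau_{\{1,\dots,2N\}}(K^*)
  \;\leq\;2\sum_{i=1}^{2N}\norm{\Phi}_i\;.
\]
Dividing by $4N$ gives~\eqref{eq:main}. Theorems~\ref{thm:main}
and~\ref{thm:intro} are proved. \qed

\begin{remark}[Cocycles]
The theorem is also stated in~\cite{BGMMT} for cocycles, that is, for the
energy differences $\psi(x,y)=\log K_A(x)-\log K_A(y)$ with $y\sim_A x$. The
cocycle of $K^*$ is
\[
  \psi(x,y)=\sum_I\abs{I}^{-5/2}\big(\abs{S_I(y)}-\abs{S_I(x)}\big)\;,
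\]
which is continuous and shift-invariant by Claim~\ref{claim:spec}. If it
were equal to $\sum_C[\Phi_C(y)-\Phi_C(x)]$ for a norm-summable $\Phi$, then
exponentiating and normalizing would give~\eqref{eq:gibbs} for $K^*$. So
$\Phi$ could not be shift-invariant.
\remarkqed
\end{remark}

\begin{remark}[Higher dimensions]
The same proof works on $\{-1,+1\}^{\ZZ^d}$ for every $d\geq1$. One takes
all intervals, including $\{1,\dots,2N\}$, to be segments parallel to the
first coordinate axis.
\remarkqed
\end{remark}

\appendix

\section{Appendix: from specifications to measures}
\label{apx:measures}

For a continuous specification $K$ and $f\in C(\Omega)$, define
$\Gamma_Af\in C(\Omega)$ by
$\Gamma_Af(x)\isdef\sum_{y\sim_A x}K_A(y)f(y)$. A probability measure $\mu$
is \emph{consistent} with $K$ if, for all $A$ and $f$, the function
$\Gamma_Af$ is a version of the conditional expectation of $f$ given the
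spins outside $A$. Equivalently, $\mu(\Gamma_Af)=\mu(f)$ for all $A$
and~$f$. A measure is \emph{almost-Markovian} if it is consistent with a
continuous specification, and it is a \emph{Gibbs measure} for $\Phi$ if it
is consistent with the specification~\eqref{eq:gibbs}. The following
reformulation of Theorem~\ref{thm:intro} is noted in~\cite{BGMMT}, and the
argument for it is standard.

\begin{corollary}[Formulation for measures]
Some shift-invariant, fully supported, almost-Markovian measure on $\Omega$
is a Gibbs measure for no shift-invariant norm-summable interaction.
\end{corollary}

\begin{proof}
Take $K=K^*$. By~\eqref{eq:spec}, $\Gamma_B\Gamma_A=\Gamma_B$ whenever
$A\subseteq B$. So, for fixed $z\in\Omega$, every weak-$*$ limit point of the
measures $f\mapsto\Gamma_{[-n,n]}f(z)$ is consistent with $K^*$. The
consistent measures form a compact convex set that is preserved by the
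shift. A limit point of the Ces\`aro averages of the shifts of one of them
is thus a shift-invariant consistent measure $\mu$. It has full support,
since it gives every pattern on $A$ probability at least $\min K^*_A>0$.

Suppose that $\mu$ is a Gibbs measure for a norm-summable $\Phi$. Then $K^*$
and~\eqref{eq:gibbs} provide continuous versions of the same conditional
probabilities. These agree $\mu$-almost everywhere, hence everywhere. So
$\Phi$ generates $K^*$, and by Theorem~\ref{thm:main} it is not
shift-invariant.
\end{proof}

\end{document}
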